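\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\V}{{\bf V}}
\newcommand{\D}{{\bf D}}
\newcommand{\LI}{{\bf LI}}
\newcommand{\F}[1]{\overline{\Omega}_{#1}{\bf S}}
\newcommand{\ii}{{\mathtt i}}
\newcommand{\ttt}{{\mathtt t}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cI}{{\mathcal I}}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\occ}{occ}

\begin{document}

\title{\bf Complete reducibility and tameness of pseudovarieties\\ of the form $\V*\D$}
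\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let \D\ be the pseudovariety of definite semigroups, \V\ a pseudovariety that is not locally trivial, and $\kappa$ the canonical implicit signature. It is known that $\kappa$-reducibility passes from \V\ to $\V*\D$ for pointlike systems and for graph systems. We prove the corresponding result for arbitrary finite systems: if \V\ is completely $\kappa$-reducible, then so is $\V*\D$. The solutions may be sought in any implicit signature that expresses the $\omega$-power. We also show that decidability of the $\kappa$-word problem passes from \V\ to $\V*\D$. Hence so do $\kappa$-tameness and complete $\kappa$-tameness. For monoidal \V, the converses hold for the signature $\kappa$.
\end{abstract}

\section{Introduction}

Many decision problems about rational languages amount to deciding membership in a pseudovariety of finite semigroups, which is often given as a semidirect product of simpler ones. Decidability of the factors is not enough to decide such a product. This led Almeida and Steinberg~\cite{AS}, building on work of Ash~\cite{Ash}, to the stronger property of \emph{tameness}. It has two main ingredients, both relative to an implicit signature $\sigma$. The first is decidability of the word problem for $\sigma$-terms. The second is \emph{$\sigma$-reducibility}: a system of equations with rational constraints that can be solved by pseudowords modulo the pseudovariety can also be solved by $\sigma$-terms. The systems in~\cite{AS} are those attached to finite graphs. When all finite systems of $\sigma$-equations are allowed, one speaks of \emph{complete} reducibility and tameness~\cite{Almeida02,RS}. The usual signature is $\kappa=\{ab,a^{\omega-1}\}$. The pseudovarieties ${\bf Ab}$ of abelian groups~\cite{AD}, ${\bf R}$ of $\mathcal R$-trivial semigroups~\cite{ACZ} and ${\bf DRAb}$~\cite{AB} are completely $\kappa$-reducible, while the pseudovariety ${\bf G}$ of all finite groups is not~\cite{CK}.

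The products $\V*\D$, where \D\ is the pseudovariety of definite semigroups, have been a test case for such questions since the work of Straubing~\cite{Straubing} and Tilson~\cite{Tilson}. Steinberg~\cite{Steinberg} showed that decidability of pointlike sets passes from \V\ to $\V*\D$; see also Place and Zeitoun~\cite{PZ}. Almeida, Costa and Teixeira~\cite{ACT} transferred reducibility to the pseudovarieties $\V*\D_k$, whose union is $\V*\D$. For $\V*\D$ itself, Costa, Nogueira and Teixeira transferred $\sigma$-reducibility for the pointlike systems $x_1=\cdots=x_n$, under computability and closure hypotheses on $\sigma$~\cite{CNT1}, and then $\kappa$-reducibility for graph systems~\cite{CNT2}. These are the strongest general results of this kind that we know of. Complete $\kappa$-reducibility was obtained by Costa and Nogueira~\cite{CN} in the particular case of ${\bf LSl}={\bf Sl}*\D$, where ${\bf Sl}$ is the pseudovariety of semilattices. The $\kappa$-word problem has likewise been solved in particular cases, such as ${\bf G}*\D$~\cite{CNT3}. Whether the operator $\_*\D$ preserves its decidability is among the questions raised in Almeida's survey~\cite[Section~8]{Almeida25}.

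Here we remove the restriction on the shape of the systems. For every pseudovariety \V\ that is not locally trivial, we prove that \emph{if \V\ is completely $\kappa$-reducible, then so is $\V*\D$}. This follows from Theorem~\ref{t:main}, which applies to one system at a time and only asks that the signature of the solutions express the $\omega$-power. That theorem contains the main results of~\cite{CNT1} and~\cite{CNT2} and extends both to all such signatures. We also reduce the $\kappa$-word problem for $\V*\D$ to that for \V. It follows that $\_*\D$ preserves $\kappa$-tameness and complete $\kappa$-tameness.

We keep the basic device of~\cite{CT,CNT1,CNT2}, which is to insert in a solution, by a local rule, idempotents that the constraints do not see. The new difficulty is that a variable may now have many neighbours on both sides, so that the equations can tie the suffixes of one variable to the prefixes of another. For example, $xaby=xbay$ holds over ${\bf Ab}*\D$ when the suffixes of $x$ and the prefixes of $y$ come from a characteristic Sturmian word, and every factor of that word then occurs across the junction of $x$ with $y$~\cite{BLS}. No factor is left at which to insert without disturbing the junction. (This covering phenomenon is studied in~\cite{BGH} in terms of string attractors.) We resolve the difficulty in Section~\ref{s:ends} by a dichotomy. If some long factor crosses the essential junctions at most once, the disturbance can be compensated in a subgroup of the free profinite semigroup. Otherwise, a count of factors shows that the junctions are governed by a quadratic system of word equations, and such a system can be pumped.

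\section{Preliminaries}

We use~\cite{Almeida95,RS} as general references. Alphabets are finite. The free profinite semigroup on $A$ is written $\F A$, and its elements are \emph{pseudowords}. The words of $A^+$ are isolated points and form a dense subset. The other pseudowords are \emph{infinite} and have length $\infty$. We write $\V\models\pi=\rho$ if $\pi$ and $\rho$ have the same image under every continuous homomorphism into a member of \V. This relation is preserved by continuous homomorphisms $\F A\to\F B$. By convention, the empty word $1$ is equal over \V\ only to itself. The pseudovarieties \D\ and \LI\ are defined by $yx^\omega=x^\omega$ and $x^\omega yx^\omega=x^\omega$, respectively. As in~\cite{CNT1,CNT2}, \emph{\V\ always denotes a pseudovariety of semigroups not contained in \LI.}

The prefix and the suffix of length $\min\{k,|\pi|\}$ of $\pi$ are denoted by $\ii_k\pi$ and $\ttt_k\pi$. They are locally constant functions of $\pi$. If $\pi$ is infinite, they determine a right-infinite word $\ii_\infty\pi$ and a left-infinite word $\ttt_\infty\pi$, which we call the \emph{ends} of $\pi$. An infinite pseudoword on one letter is written $a^\alpha$ and called an \emph{infinite power}. We put $a^{\alpha-k}=a^\alpha(a^{\omega-1})^k$. If $a^{n_i}$ converges to $a^\alpha$, then $a^{n_i-k}$ converges to $a^{\alpha-k}$.

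An \emph{implicit signature} $\sigma$ is a set of pseudowords, viewed as operations, that includes the multiplication. The pseudowords obtained from letters by these operations are the \emph{$\sigma$-words}; we count $1$ among them. A continuous homomorphism $\F A\to\F B$ that maps letters to $\sigma$-words maps $\sigma$-words to $\sigma$-words.

Let $\Sigma$ be a finite system of equations in a finite set $X$ of variables. A mapping $\eta:X\to(\F A)^1$, with continuous homomorphic extension $\overline\eta$, is a \emph{\V-solution} of $\Sigma$ if $\V\models\overline\eta u=\overline\eta v$ for each equation $u=v$ of $\Sigma$. Given a continuous homomorphism $\delta:\F A\to S$ onto a finite semigroup and a mapping $\varphi:X\to S^1$, it is a solution \emph{with respect to $(\varphi,\delta)$} if also $\delta\eta=\varphi$. We call \V\ \emph{$\sigma$-reducible relative to $\Sigma$} if, for all $A$ and $(\varphi,\delta)$, whenever there is such a solution there is one in $\sigma$-words. Finitely many clopen sets are recognized by a single $\delta$, so one may equivalently constrain each variable by a clopen set. Recall that the closure of a rational language is clopen. If \V\ is $\sigma$-reducible relative to every finite system of equations between $\sigma$-terms, it is \emph{completely $\sigma$-reducible}. We also use systems with \emph{constants}, that is, variables that are always constrained to be given words. Allowing $\sigma$-words as parameters does not change complete reducibility~\cite[Proposition~3.1]{ACZ}.

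A recursively enumerable pseudovariety with decidable $\kappa$-word problem is \emph{completely $\kappa$-tame} if it is completely $\kappa$-reducible. It is \emph{$\kappa$-tame} if it is $\kappa$-reducible relative to all \emph{graph systems}. These have one equation $xy=z$ for each edge $x\xrightarrow{y}z$ of a finite directed graph.

We need some standard facts on a minimal subshift $Y\subseteq A^{\mathbb Z}$. Let $\cL(Y)$ be its set of finite factors and $\cL_n(Y)$ the set of those of length $n$. Each word of $\cL(Y)$ occurs in every sufficiently long word of $\cL(Y)$. The \emph{Rauzy graph} $\cR_n$ has vertex set $\cL_n(Y)$, and each $f\in\cL_{n+1}(Y)$ is an edge from $\ii_nf$ to $\ttt_nf$. This graph is strongly connected. Either $Y$ is the orbit of a periodic word, or $Y$ is \emph{aperiodic}, in which case every non-empty word has a power outside $\cL(Y)$. For every one-sided infinite word $\bx$, there is a minimal subshift $Y$ such that all words of $\cL(Y)$ occur in $\bx$.

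\section{Pseudoidentities over $\V*\D$ and insertions}

For $k\ge1$ and a word $z$, let $\Phi_kz$ be the word over the alphabet $A^{k+1}$ that lists the factors of length $k+1$ of $z$ from left to right. This mapping extends continuously to pseudowords~\cite[Lemma~10.6.11]{Almeida95}, and
\begin{equation}\label{e:Phi}
\Phi_k(\pi\rho)=\Phi_k\pi\cdot\Phi_k\bigl((\ttt_k\pi)\rho\bigr)
=\Phi_k\pi\cdot\Phi_k(\ttt_k\pi\,\ii_k\rho)\cdot\Phi_k\rho .
\end{equation}
The following description of $\V*\D$ is formula~(3.1) of~\cite{CNT1}; see also~\cite[Section~10.6]{Almeida95}.

\begin{proposition}\label{p:criterion}
We have $\V*\D\models\pi=\rho$ if and only if either $\pi$ and $\rho$ are the same finite word, or they are infinite, have the same ends, and satisfy $\V\models\Phi_\ell\pi=\Phi_\ell\rho$ for all $\ell\ge1$.
\end{proposition}

To \emph{decorate} a finite or infinite word is to attach to each position $i$ a \emph{decoration} $\gamma_i\in(\F A)^1$. Decorations that are not specified are empty. The \emph{value} of the decorated word $a_1\cdots a_n$ is $a_1\gamma_1\cdots a_n\gamma_n$. A \emph{rule of radius $r\geq1$} decorates every word so that $\gamma_i$ is a fixed function of the window $a_{i-r}\cdots a_{i+r}$, where missing letters are replaced by a blank symbol. The radius of a rule can always be increased.

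Let $\theta z$ be the value of $z\in A^+$ under such a rule, and let $k=2r$. For $|z|>k$,
\begin{equation}\label{e:theta}
\theta z=\lambda(\ii_kz)\cdot\psi(\Phi_kz)\cdot\varrho(\ttt_kz).
\end{equation}
Here the outer factors are the values of the first $r$ and the last $r$ positions, and $\psi:\F{A^{k+1}}\to\F A$ is the continuous homomorphism sending a window to its central letter followed by its decoration. Formula~\eqref{e:theta} extends $\theta$ to a continuous mapping $\F A\to\F A$, which we call an \emph{insertion}.

We say that $\delta:\F A\to S$ \emph{absorbs} the decoration $\gamma_i$ if $\delta(b\gamma_i)=\delta b$ for some non-empty word $b$ ending at position $i$. If $\delta$ absorbs all the decorations of a rule, then they can be removed one at a time from left to right, so that $\delta\theta=\delta$.

\begin{lemma}\label{l:preserve}
If $\theta$ is an insertion and $\V*\D\models\pi=\rho$, then $\V*\D\models\theta\pi=\theta\rho$.
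\end{lemma}
\begin{proof}
We may assume that $\pi$ and $\rho$ are infinite. They have the same ends, and hence so do $\Phi_k\pi$ and $\Phi_k\rho$. The mapping $\Phi_\ell\Phi_k$ is $\Phi_{k+\ell}$ followed by a renaming of letters. So Proposition~\ref{p:criterion} gives $\V*\D\models\Phi_k\pi=\Phi_k\rho$, and it remains to apply~\eqref{e:theta}.
\end{proof}

An insertion is \emph{$\Delta$-dense} if, among any $\Delta$ consecutive positions of a word, at least one has an infinite decoration. The next lemma is a general form of the argument in~\cite[Section~5]{CNT1}.

\begin{lemma}\label{l:dense}
Let $\theta$ be a $\Delta$-dense insertion of radius $r_0$, and let $k=2r$ with $r\ge r_0+\Delta$. If $|\pi|,|\rho|>k$, $\ii_k\pi=\ii_k\rho$, $\ttt_k\pi=\ttt_k\rho$ and $\V\models\Phi_k\pi=\Phi_k\rho$, then $\V*\D\models\theta\pi=\theta\rho$.
\end{lemma}
\begin{proof}
The outer factors in~\eqref{e:theta} are infinite, so $\theta\pi$ and $\theta\rho$ are infinite and have the same ends. Fix $\ell\ge1$. For a word $z=a_1\cdots a_n$ with $n>k$ and for $i>r$, put $y_i=\ttt_\ell(a_1\gamma_1\cdots a_{i-1}\gamma_{i-1})$. One of $\gamma_{i-\Delta},\dots,\gamma_{i-1}$ is infinite. Hence $y_i$ has length $\ell$ and is determined by the window of radius $r$ at $i$. By~\eqref{e:Phi},
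\[
\Phi_\ell\theta z=\Phi_\ell\bigl(\lambda(\ii_kz)\bigr)\cdot\prod_{r<i\le n-r}\Phi_\ell(y_ia_i\gamma_i)\cdot\Phi_\ell\bigl(y_{n-r+1}\,\varrho(\ttt_kz)\bigr).
\]
The first factor depends only on $\ii_kz$ and the last only on $\ttt_kz$. The terms of the middle product are non-empty, so this product is $\psi_\ell(\Phi_kz)$ for a continuous homomorphism $\psi_\ell:\F{A^{k+1}}\to\F{A^{\ell+1}}$ independent of $z$. By continuity the same description holds for $\pi$ and $\rho$. Thus $\V\models\Phi_\ell\theta\pi=\Phi_\ell\theta\rho$, and Proposition~\ref{p:criterion} applies.
\end{proof}

An insertion is \emph{proper} if each of its non-empty decorations is infinite and has ultimately periodic ends.

\begin{lemma}\label{l:ends}
Let $\theta$ be a proper insertion and let $\bx$ be an end of an infinite pseudoword $\pi$. If the rule puts no non-empty decoration in $\bx$, then the corresponding end of $\theta\pi$ is $\bx$. Otherwise, that end is ultimately periodic.
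\end{lemma}
\begin{proof}
Say $\bx=\ttt_\infty\pi$. For each $n$, the last $n$ positions of all words close enough to $\pi$ are decorated as in $\bx$. This gives the first assertion. If $\gamma$ is the last non-empty decoration in $\bx$ and $w$ is the word that follows it, then $\theta\pi$ lies in the closed set $(\F A)\gamma w$. So $\ttt_\infty\theta\pi=(\ttt_\infty\gamma)w$. The other end is treated in the same way.
\end{proof}

Finally, an insertion $\theta$ is \emph{$L$-multiplicative} on a set $Q\subseteq\F A$ if
\begin{equation}\label{e:mult}
\theta(w_0\pi_1w_1\cdots\pi_nw_n)=w_0(\theta\pi_1)w_1\cdots(\theta\pi_n)w_n
\end{equation}
for all $n\ge1$, all $\pi_j\in Q$ and all $w_j\in A^*$ of length at most $L$. We will use the following \emph{trimming} remark. Suppose that each element of $Q$ has the form $y\pi y'$, with $\pi\in Q^\circ$ and $|y|,|y'|\le C$. If $\theta$ is $(L+2C)$-multiplicative on $Q^\circ$, then $\theta(y\pi y')=y(\theta\pi)y'$, and so $\theta$ is $L$-multiplicative on $Q$.

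\section{Implicit signatures and derived systems}\label{s:signatures}

We distinguish the signature $\sigma$ of the solutions from the signature $\tau$ of the equations. From now on we assume that:
\begin{enumerate}[label=$(s.\arabic*)$]
\item\label{s1} $a^\omega$ is a $\sigma$-word;
\item\label{s2} $\tau$ consists either of the multiplication alone, or of $\kappa$ together with any set of further infinite powers.
\end{enumerate}
The main case is $\sigma=\tau=\kappa$. No computability is assumed.

Let $\Sigma$ be a finite system of $\tau$-equations over $X$ and let $\eta:X\to(\F A)^1$ be a mapping. Let $X_\infty$ be the set of variables with infinite value, and call a side $u$ of an equation \emph{infinite} if $\overline\eta u$ is infinite. The other sides involve no variable of $X_\infty$. If $\eta$ is a $\V*\D$-solution, then in each equation either both sides are infinite or neither is.

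A \emph{variant} of $\eta$ is a mapping $\zeta:X\to(\F A)^1$ that agrees with $\eta$ outside $X_\infty$ and has non-empty values on $X_\infty$. It is a \emph{$k$-variant} if moreover $|\zeta x|>k$, $\ii_k\zeta x=\ii_k\eta x$ and $\ttt_k\zeta x=\ttt_k\eta x$ for all $x\in X_\infty$. For an insertion $\theta$, let $\zeta^\theta$ be the variant that coincides with $\theta\zeta$ on $X_\infty$.

\begin{lemma}\label{l:sides}
There are an integer $L$ and a finite set $P_0$ of infinite powers of non-empty words with the following property. Let $\zeta$ be a variant of $\eta$, and let $\theta$ be an insertion that fixes each element of $P_0$ and is $L$-multiplicative on $P_0\cup\zeta X_\infty$. Then $\overline{\zeta^\theta}u=\theta(\overline\zeta u)$ for every infinite side $u$.
\end{lemma}
\begin{proof}
In each infinite side, replace the variables outside $X_\infty$ by their values. Then replace each subterm $w^\alpha$, with $w\in A^+$, by a new symbol standing for that pseudoword. Let $P_0$ be the set of these pseudowords and let $Z$ consist of $X_\infty$ and the new symbols. Each resulting term, and the base of each power in it, contains a symbol of $Z$.

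Call a word over $A\cup Z$ \emph{$L$-sparse} if it contains a symbol of $Z$ and has no $L+1$ consecutive letters of $A$. Any product of $L$-sparse words is $2L$-sparse, and multiplication by $w\in A^*$ increases $L$ by at most $|w|$. By induction on terms, there is an $L$ such that all the above terms are limits of $L$-sparse words. For an $L$-sparse word, the required equality is~\eqref{e:mult}. It passes to limits by continuity.
\end{proof}

The next construction is a version of the one used for $\V*\D_k$ in~\cite{ACT}.

\begin{lemma}\label{l:derived}
Let $k\ge1$. For each $\tau$-term $u$ over $X$ there is a possibly empty $\tau$-term $u^{(k)}$, with variables in $X_\infty$ and constants in $A^{k+1}$, such that for every $k$-variant $\zeta$ the substitution $x\mapsto\Phi_k\zeta x$ sends $u^{(k)}$ to $\Phi_k\overline\zeta u$. Moreover, $\ii_k\overline\zeta u=\ii_k\overline\eta u$ and $\ttt_k\overline\zeta u=\ttt_k\overline\eta u$.
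\end{lemma}
\begin{proof}
The last assertion holds because equality of $\ii_k$ and of $\ttt_k$ is a closed congruence. For the first, we use induction on $u$. Put $x^{(k)}=x$ for $x\in X_\infty$ and $x^{(k)}=\Phi_k\eta x$ otherwise. Products are handled by the last expression in~\eqref{e:Phi}, whose middle factor is a word independent of $\zeta$. For $\pi\ne1$ and $n\ge k$, we have $\Phi_k(\pi^{n+1})=\Phi_k\bigl(\pi\,\ii_k(\pi^k)\bigr)\Phi_k(\pi^n)$. Iterating and passing to the limit gives
\[
\Phi_k(\pi^\alpha)=\Bigl(\Phi_k\bigl(\pi\,\ii_k(\pi^k)\bigr)\Bigr)^{\alpha-k}\,\Phi_k(\pi^k).
\]
By~\ref{s2}, $a^{\alpha-k}$ is a $\tau$-word whenever $a^\alpha\in\tau$. So powers reduce to the case of products.
\end{proof}

When $\eta$ is a $\V*\D$-solution, let $\Sigma_\eta^{(k)}$ consist of the equations $u^{(k)}=v^{(k)}$, where $u=v$ runs over the equations of $\Sigma$ with infinite sides. We call these systems, for all such $\eta$ and all $k$, the \emph{derived systems} of $\Sigma$. They are finite systems of $\tau$-equations with constants. By Proposition~\ref{p:criterion}, the mapping $x\mapsto\Phi_k\eta x$ is a \V-solution of $\Sigma_\eta^{(k)}$.

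\section{Making the ends of a solution ultimately periodic}\label{s:ends}

Fix $\delta:\F A\to S$. In this section we replace an arbitrary $\V*\D$-solution by one whose infinite values have ultimately periodic ends. No reducibility hypothesis is used, and the new values need not be $\sigma$-words.

We start with a pumping lemma for quadratic systems. It uses the classical Nielsen transformations. Its stopping conditions correspond to the ``nicely balanced'' equations of Diekert, Natterer and Thumm~\cite{DNT}, who pump quadratic equations in this way. We give a proof because we need to control where the pumping takes place. The \emph{size} of a system of word equations is the sum of the lengths of its sides.

\begin{lemma}\label{l:quadratic}
For every $n$ there is an integer $C(n)$ with the following property. Let $B$ be the edge set of a strongly connected finite directed graph. Let $E$ be a system of word equations of size at most $n$, with constants in $B$, in which each unknown occurs once or twice. Let $h$ be a solution of $E$ in $B^+$ that maps each side to a path, and suppose that $|hy|>C(n)$ for some unknown $y$.

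Then there are a non-empty closed path $c$ and a solution $h'\ne h$ of $E$ in $\F B$ such that each $h'y$ is obtained from $hy$ by inserting $c^\omega$ after some, possibly none, of its edges that end at the base vertex of $c$.
\end{lemma}
\begin{proof}
We transform $E$, its set $Z$ of unknowns and $h$ step by step, deleting an equation when both of its sides become empty. Let $U=W$ be the first equation, if there is one, and let $y$ and $z$ be the last symbols of $U$ and $W$. The roles of the two sides are symmetric. We \emph{stop} in two situations.
\begin{itemize}
\item Some $x\in Z$ does not occur in $E$. Let $c$ be any non-empty closed path at the end of $hx$.
\item We have $y\ne z$, and $y$ is an unknown that occurs in $W$, say $W=W'yW''$. Put $x=y$ and $c=hW''$. This non-empty path starts at the end of $hy$. It also ends there, because $hW=hU$.
\end{itemize}
In both situations, replacing $hx$ by $(hx)c^\omega$ gives another solution of the current system. Indeed, in the second one $x$ has no third occurrence, and both $hU$ and $hW$ are multiplied on the right by $c^\omega$.

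If we do not stop and $E$ is not empty, we make one of the following moves.
\begin{enumerate}[label=$(\arabic*)$]
\item If $y=z$, cancel this last symbol.
\item If $y\ne z$ and $|hy|=|hz|$, then $hy=hz$ and one of the symbols, say $y$, is an unknown. Replace $y$ by $z$ everywhere, remove $y$ from $Z$, and cancel the last symbol.
\item If, say, $|hy|>|hz|$, then $y$ is an unknown. Replace $y$ by $yz$ everywhere, remove the suffix $hz$ from $hy$, and cancel the last symbol. We say that $y$ \emph{wins}.
\end{enumerate}
After a move, each unknown still occurs at most twice, and $h$ is still a solution by non-empty paths that maps sides to paths.

We bound the number of moves. The pair formed by the size of $E$ and the size of its first equation decreases lexicographically at each move, except at a move~(3) whose winner occurs twice in the same side. Such a \emph{stationary} move preserves the pair. It transfers the last symbol of the other side to the side of the winner, and the winner remains last. Consider a sequence of consecutive stationary moves. An unknown wins at most $n$ times in a row, since the other side shrinks. When the winner changes, the previous winner is the symbol transferred, so it then occurs once in each side. It takes no further part in the sequence: if it became the last symbol of a side, we would stop or make move~(1). Hence the sequence has at most $n^2$ moves. The total number of moves is therefore bounded by an integer $C'$ depending only on $n$.

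A move divides $\max(\{1\}\cup\{|hy|:y\in Z\})$ by at most $2$. If the process ended without stopping, then $E$ and $Z$ would be empty and this maximum would be $1$. So, with $C(n)=2^{C'}$, the process stops. Compose the modified solution with the substitutions made along the way to get $h'$. The unknown $x$ occurs in its own image under these substitutions, so $h'\ne h$.
\end{proof}

Let $Y$ be a minimal subshift, $m\geq1$ and $v\in\cL_m(Y)$. Consider the words $c\in A^*$ such that $vc$ ends with $v$ and has all its factors of length $m+1$ in $\cL(Y)$. They correspond to the closed paths of $\cR_m$ at $v$. Their closure is a compact monoid $M_v$, whose elements we call \emph{loops} at $v$. A loop $\gamma$ is \emph{neutral} if $\delta(v\gamma)=\delta v$. The next lemma is a finite counterpart of Almeida's link between minimal subshifts and regular $\mathcal J$-classes~\cite{Almeida07}.

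\begin{lemma}\label{l:loops}
There is an $m_0$ such that, for all $m\ge m_0$ and $v\in\cL_m(Y)$, the neutral loops at $v$ form the kernel of a homomorphism $\chi$ from $M_v$ onto a finite group. In particular, idempotent loops are neutral.
\end{lemma}
\begin{proof}
Choose a non-empty word of $\cL(Y)$ whose image under $\delta$ is $\mathcal J$-minimal among the images of such words. It occurs in every word of $\cL(Y)$ of length at least some $m_0$. So all these words are mapped into a single $\mathcal J$-class of $S$. Let $m\ge m_0$. By stability of $S$, the elements $\delta f$ and $\delta(\ttt_mf)$ generate the same left ideal for each $f\in\cL_{m+1}(Y)$. By induction on length, the same holds for every word $f$ of length at least $m$ whose factors of length $m+1$ lie in $\cL(Y)$.

Let $c$ be a finite loop at $v$, and write $vc=c'v$. By the above, $\delta(vc^\omega)$ and $\delta v$ are $\mathcal J$-equivalent. By stability, $\delta v=\delta(vc^\omega)s=(\delta c')^\omega(\delta v)s$ for some $s\in S^1$. Hence
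\[
\delta v=(\delta c')^\omega\delta v=\delta(vc^\omega).
\]
Now define $\gamma\equiv\gamma'$ on $M_v$ by $\delta(v\gamma)=\delta(v\gamma')$. This relation is clearly right compatible. It is left compatible because $vM_v\subseteq(\F A)^1v$. The quotient is a finite monoid, each class contains a finite loop, and so each element has a power equal to the identity. The quotient is thus a group.
\end{proof}

Two left-infinite words are \emph{confinal} if they have a common left-infinite prefix, as in~\cite{CNT2}. The definition for right-infinite words is dual.

For the next lemma, fix an aperiodic minimal subshift $Y$ and integers $m\ge m_0$ and $L\ge0$. Let $\cT$ and $\cI$ be finite sets of left-infinite and right-infinite words, respectively, with all their factors in $\cL(Y)$. Assume that no two distinct members of either set are confinal. None of these words is ultimately periodic. So, for $\bt,\bt'\in\cT$, $\bs,\bs'\in\cI$ and $z,z'\in A^*$,
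\begin{equation}\label{e:rigid}
\bt z=\bt'z'\ \Rightarrow\ (\bt,z)=(\bt',z'),\qquad
z\bs=z'\bs'\ \Rightarrow\ (z,\bs)=(z',\bs').
\end{equation}
A \emph{junction} is a triple $(\bt,w,\bs)\in\cT\times A^*\times\cI$ such that $|w|\le L$ and all factors of $\bt w\bs$ lie in $\cL(Y)$.

A word is \emph{neutrally decorated} if, for each non-empty decoration $\gamma_i$, position $i$ has at least $m$ positions to its left, and $\gamma_i$ is an infinite neutral loop at $a_{i-m+1}\cdots a_i$ with ultimately periodic ends. Given $g:\cL_{2r+1}(Y)\to(\F A)^1$, to decorate a position \emph{by $g$} is to attach to it the image of the window of radius $r$ centred at it.

\begin{lemma}\label{l:junctions}
There are an integer $r>m$, a mapping $g:\cL_{2r+1}(Y)\to(\F A)^1$ that is not identically $1$, and a neutrally decorated copy $\bx^\sharp$ of each $\bx\in\cT\cup\cI$, such that:
\begin{enumerate}
\item $g$ decorates the elements of $Y$ neutrally;
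\item for every junction $(\bt,w,\bs)$ and all large $R$, when $\bt w\bs$ is decorated by $g$, its central factor $(\ttt_R\bt)w(\ii_R\bs)$ has value $TwI$. Here $T$ is the value of the last $R$ positions of $\bt^\sharp$, and $I$ is the value of the first $R$ positions of $\bs^\sharp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the bipartite multigraph on $\cT\cup\cI$ in which each junction $(\bt,w,\bs)$ is an edge between $\bt$ and $\bs$. Delete vertices of degree at most $1$, one at a time and together with their edges, as long as possible. We are left with the \emph{core} $\Gamma_0$, which is empty or has all degrees at least $2$. Let $\cT_0\cup\cI_0$ be its set of vertices and $N$ its number of edges.

For a junction $J=(\bt,w,\bs)$, put $J_r=(\ttt_{2r}\bt)w(\ii_{2r}\bs)$. This word has $2r+|w|$ windows of length $2r+1$. They are the windows of $\bt w\bs$ contained neither in $\bt$ nor in $\bs$, and their centres are the positions of $(\ttt_r\bt)w(\ii_r\bs)$. For $f\in\cL_{2r+1}(Y)$, let $\occ f$ be the total number of occurrences of $f$ in the words $J_r$, as $J$ runs over the edges of $\Gamma_0$.

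\medskip\noindent
\textbf{Case 1: $\occ f\le1$ for some $r>m$ and some $f\in\cL_{2r+1}(Y)$.}

Let $v$ be the factor of length $m$ of $f$ that ends at its centre. Choose a non-empty finite loop $c$ at $v$ and an element $\mu$ of the minimal ideal of $M_v$, and put $e=(c^\omega\mu c^\omega)^\omega$. Then $H=eM_ve$ is a group with identity $e$. All its elements are infinite and have the same ends as $c^\omega$.

A position is \emph{marked} in a word if it is the centre of an occurrence of $f$ in that word. For a junction $J=(\bt,w,\bs)$, let $c_J$ be the factor of $\bt w\bs$ that starts just after the last position marked in $\bt$ and ends at the first position marked in $\bs$. The positions marked in $\bt w\bs$ cut it into loops at $v$,
\[
c_J=c_0c_1\cdots c_q,
\]
where $q$ is the number of occurrences of $f$ in $J_r$. We look for neutral elements $\gamma$ and $\gamma_\bx$ $(\bx\in\cT\cup\cI)$ of $H$ such that, for every junction,
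\begin{equation}\label{e:group}
\gamma c_0\gamma c_1\cdots\gamma c_q\gamma=\gamma_\bt\,c_J\,\gamma_\bs .
\end{equation}

If $\occ f=0$, put $\gamma=e$. Otherwise exactly one edge of $\Gamma_0$ has $q=1$ and the others have $q=0$. Using the factorization for that edge, put
\[
\gamma=(ec_0e)^{-1}(ec_0c_1e)(ec_1e)^{-1},
\]
with inverses taken in $H$. In both cases $\chi\gamma=1$. With $\gamma_\bx=\gamma$ for the vertices of $\Gamma_0$, equation~\eqref{e:group} holds for all edges of $\Gamma_0$.

Now restore the deleted vertices in reverse order. Each restored vertex $\bx$ brings at most one edge. If it brings none, put $\gamma_\bx=\gamma$. If it brings $J$, then~\eqref{e:group} is an equation in $H$ with right side $\gamma_\bt(ec_Je)\gamma_\bs$, and we solve it for $\gamma_\bx$. Applying $\chi$ shows that the solution is neutral.

Let $g(f)=\gamma$, and let $g$ be $1$ elsewhere. In $\bx^\sharp$, attach $\gamma$ to each position marked in $\bx$, except the one nearest to the extremity, which gets $\gamma_\bx$. Then $(a)$ is clear, and $(b)$ follows from~\eqref{e:group}.

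\medskip\noindent
\textbf{Case 2: $\occ f\ge2$ for all $r>m$ and all $f\in\cL_{2r+1}(Y)$.}

\emph{Counting factors.} Here $N>0$. Put $p(n)=|\cL_n(Y)|$. By hypothesis,
\begin{equation}\label{e:upper}
2p(2r+1)\le\sum_f\occ f=2Nr+\sum_{(\bt,w,\bs)\in\Gamma_0}|w|\qquad(r>m).
\end{equation}
For a lower bound we use the usual count of special factors. If $b(u)\geq1$ is the number of letters $a$ with $ua\in\cL(Y)$, then $p(n+1)-p(n)=\sum_{u\in\cL_n(Y)}(b(u)-1)$.

Let $\bt\in\cT$ have degree $d(\bt)\ge1$ in $\Gamma$. By~\eqref{e:rigid}, the junctions at $\bt$ give $d(\bt)$ distinct words $w\bs$. In the tree of their prefixes, let $b(\bt,z)$ be the number of children of the node $z$. Then $\sum_z(b(\bt,z)-1)=d(\bt)-1$. There are finitely many pairs $(\bt,z)$ with $b(\bt,z)\ge2$. By~\eqref{e:rigid}, for large $n$ they give pairwise distinct words $\ttt_n(\bt z)$, and $b(\ttt_n(\bt z))\ge b(\bt,z)$. Hence, for large $n$,
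\begin{equation}\label{e:lower}
p(n+1)-p(n)\ \ge\sum_{\bt\in\cT,\ d(\bt)\ge1}(d(\bt)-1)\ \ge\ N-|\cT_0|\ \ge\ N/2 .
\end{equation}
So the integer sequence $2p(n)-Nn$ is eventually non-decreasing. By~\eqref{e:upper} it is eventually constant. Therefore equality holds throughout~\eqref{e:lower} for large $n$. Together with the dual argument for $\cI$, this yields three facts.
\begin{enumerate}[label=$(\roman*)$]
\item Each vertex of $\Gamma_0$ has degree $2$, both in $\Gamma_0$ and in $\Gamma$. All other vertices have degree at most $1$ in $\Gamma$. So a junction outside $\Gamma_0$ shares no vertex with another junction.
\item For large $r$, at most $N$ vertices of $\cR_{2r}$ have in-degree or out-degree greater than $1$.
\item The sum $\sum_f(\occ f-2)$, whose terms are non-negative, is independent of $r$ for large $r$.
\end{enumerate}

\emph{A quadratic system.} Let $r$ be large; ``bounded'' will mean bounded independently of $r$. We view each $J_r$ as a path in $\cR_{2r}$. Call an edge $f$ of $\cR_{2r}$ \emph{frozen} if $\occ f>2$, or if, for some junction $(\bt,w,\bs)$ outside $\Gamma_0$, it is the window of $\bt w\bs$ centred at a position of $w\,\ii_m\bs$. By~$(iii)$, the sum of $\occ f$ over the frozen edges is bounded.

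Call a vertex of $\cR_{2r}$ a \emph{cut} if it has in-degree or out-degree greater than $1$, or is an endpoint of a frozen edge, or is an endpoint of a path $J_r$ with $J\in\Gamma_0$. By~$(ii)$ the number of cuts is bounded, and it is positive. A \emph{segment} is a non-empty path from a cut to a cut with no cut in its interior. Since $\cR_{2r}$ is strongly connected, each edge occurs in exactly one segment, and only once. The number of segments is bounded, and each frozen edge is a segment. Each $J_r$ with $J\in\Gamma_0$ is a product of segments. Every segment that is not a frozen edge occurs exactly twice in these products altogether.

Label each edge of $\cR_{2r}$ by its factor of length $m+1$ that ends at its centre. Then the label of a path is a path in $\cR_m$. For $J=(\bt,w,\bs)\in\Gamma_0$, the label of $J_r$ splits into three parts. The first comes from the last $r$ positions of $\bt$ and depends only on $\bt$. The second, $W_J$, comes from the positions of $w\,\ii_m\bs$ and has bounded length. The third comes from positions $m+1,\dots,r$ of $\bs$ and depends only on $\bs$.

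Take an unknown for each segment that is not a frozen edge, and an unknown $y_\bx$ for each vertex $\bx$ of $\Gamma_0$. Let $U_J$ be the factorization of $J_r$ into segments, with each frozen edge replaced by its label. Consider the system
\begin{equation}\label{e:quadratic}
U_J=y_\bt\,W_J\,y_\bs\qquad\bigl(J=(\bt,w,\bs)\in\Gamma_0\bigr),
\end{equation}
whose constants are edges of $\cR_m$. Its size is bounded. By~$(i)$ and the above, every unknown occurs exactly twice. The labels provide a solution $h$ that maps sides to paths, and $|hy_\bt|=r$. Fix $r$ so large that Lemma~\ref{l:quadratic} applies, and let $c$ and $h'$ be as in that lemma. Some unknown has an infinite value under $h'$. Hence so do both sides of some equation, and hence so does some segment.

\emph{The decorations.} Replace each edge of $\cR_m$ by its last letter. Then $c$ becomes a finite loop $\bar c$ at its base vertex, and $\bar c^{\,\omega}$ is neutral by Lemma~\ref{l:loops}. Put $g(f)=\bar c^{\,\omega}$ if $h'$ inserts $c^\omega$ after the label of $f$ in the segment containing $f$, and $g(f)=1$ otherwise. Then $g$ is not identically $1$, it is $1$ on the frozen edges, and $(a)$ holds.

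For $\bx\in\cT\cup\cI$, decorate by $g$ all positions whose window lies in $\bx$. It remains to treat the $r$ extreme positions. For $\bt\in\cT_0$, decorate them as prescribed by $h'y_\bt$. For $\bs\in\cI_0$, decorate positions $m+1,\dots,r$ as prescribed by $h'y_\bs$. Since $h'$ solves~\eqref{e:quadratic}, condition~$(b)$ holds for the edges of $\Gamma_0$ when $R=r$, and therefore when $R\ge r$.

For a junction $(\bt,w,\bs)$ outside $\Gamma_0$, let $\bt^\sharp$ and $\bs^\sharp$ inherit the decoration of $\bt w\bs$ by $g$. This is unambiguous by~$(i)$. The windows centred in $w\,\ii_m\bs$ are frozen, so $\bs^\sharp$ is neutrally decorated and $(b)$ holds. For isolated vertices of $\Gamma$, leave the $r$ extreme positions undecorated.
\end{proof}

We now extend these decorations to a rule defined on all words.

\begin{proposition}\label{p:step}
Let $P$ be a finite set of infinite pseudowords, $P_0$ a finite set of infinite powers of non-empty words, and $L\ge0$. Let $\bx$ be a one-sided infinite word that is not ultimately periodic. Then there is a proper insertion $\theta$ with $\delta\theta=\delta$ that is $L$-multiplicative on $P$, fixes each element of $P_0$, and puts a non-empty decoration in $\bx$.
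\end{proposition}
\begin{proof}
By removing finite prefixes and suffixes from the members of $P$, we can make any two confinal ends equal. By the trimming remark we may assume that this has been done, at the cost of increasing $L$. Choose a minimal subshift $Y$ all of whose factors occur in $\bx$.

By continuity, to prove~\eqref{e:mult} for $\pi_1,\dots,\pi_n\in P$ it suffices to prove it for words $z_1,\dots,z_n$, where $z_j$ shares a sufficiently long prefix and suffix with $\pi_j$. We write $z=w_0z_1w_1\cdots z_nw_n$.

\medskip\noindent
\textbf{The periodic case.} Suppose that $Y$ is periodic, with period $d$. A \emph{block} of a word is an occurrence of a factor $ayb$, with $a,b\in A$, such that $y\in\cL(Y)$, $|y|\ge d$ and $ay,yb\notin\cL(Y)$. If two occurrences of words of $\cL(Y)$ overlap in at least $d$ positions, then their union is in $\cL(Y)$. So an interval of $d$ positions lies in the middle part $y$ of at most one block.

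It follows that the blocks of the powers of a fixed word have bounded length. Consider also the finitely many words $\bt w\bs$, $\bt w$ and $w\bs$, where $\bt$ and $\bs$ are ends of members of $P$ and $|w|\le L$. In each of them, only finitely many blocks are contained neither in $\bt$ nor in $\bs$, since the middle part of such a block contains an interval of $d$ positions near $w$.

On the other hand, $\bx$ has arbitrarily long blocks, because it contains arbitrarily long words of $\cL(Y)$ and is not ultimately periodic. So we can choose a block $f$ of $\bx$, with $|f|>|S|$, that is longer than the finitely many blocks above and occurs in no power of a word $u$ with $u^\alpha\in P_0$. Write $f=f_1cf_2$, with $f_1,c\in A^+$ and $\delta(f_1c)=\delta f_1$. The rule attaches $c^\omega$ to the last position of $f_1$ in each occurrence of $f$. Every occurrence of $f$ in $z$ lies inside some $z_j$, which gives~\eqref{e:mult}. The other properties are immediate.

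\medskip\noindent
\textbf{The aperiodic case.} Let $\cT$ and $\cI$ be the sets of those left-infinite and right-infinite ends of members of $P$ whose factors all lie in $\cL(Y)$. Choose $m\ge m_0$ so large that:
\begin{enumerate}[label=$(m.\arabic*)$]
\item\label{m1} for $\pi\in P$, if $\ttt_{m+1}\pi\in\cL(Y)$ then $\ttt_\infty\pi\in\cT$, and if $\ii_{m+1}\pi\in\cL(Y)$ then $\ii_\infty\pi\in\cI$;
\item\label{m2} if $\bt\in\cT$, $\bs\in\cI$, $|w|\le L$ and $(\bt,w,\bs)$ is not a junction, then some factor of length $m+1$ of $\bt w\bs$ that ends in $\ii_m\bs$ is not in $\cL(Y)$;
\item\label{m3} if $u^\alpha\in P_0$, then no power of $u$ has a factor in $\cL_{m+1}(Y)$.
\end{enumerate}
Take $r$, $g$ and the decorated copies from Lemma~\ref{l:junctions}. Put $D=L+m$, and let $R\ge r+m$ be large enough for part~$(b)$ of that lemma.

A position $i$ of a word $a_1a_2\cdots$ is \emph{good} if $i>m$ and $a_{i-m}\cdots a_i\in\cL(Y)$. A \emph{run} is a maximal interval of good positions. It is \emph{long} if it has at least $2(R+D)$ positions. Let $0\le d\le D$, $\bt\in\cT$ and $\bs\in\cI$.
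\begin{itemize}
\item A long run has \emph{right type} $(\bt,d)$ if an occurrence of $\ttt_{R+m}\bt$ ends $d$ positions before the last position of the run. Its \emph{right zone} then consists of its last $R+d$ positions.
\item A long run has \emph{left type} $(\bs,d)$ if $\ii_R\bs$ occurs with its $(m+1)$-th letter at the $(d+1)$-th position of the run. Its \emph{left zone} then consists of its first $d+R-m$ positions.
\end{itemize}
By~\eqref{e:rigid}, we can take $R$ so large that every run has at most one type on each side. The two zones of a run are disjoint.

The rule decorates only positions of long runs. In a right zone, the first $R$ positions are decorated like the last $R$ positions of $\bt^\sharp$, and the other $d$ are undecorated. In a left zone, the first $d$ positions are undecorated, and the others are decorated like positions $m+1,\dots,R$ of $\bs^\sharp$. A position of a long run outside its zones is decorated by $g$, provided that its window of radius $r$ is contained in the run and belongs to $\cL(Y)$.

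These conditions involve only a bounded neighbourhood of the position, so they define an insertion $\theta$. Every word is neutrally decorated, so $\theta$ is proper and $\delta\theta=\delta$. By~\ref{m3}, $\theta$ fixes the elements of $P_0$. If $g(f)\ne1$, then $\bx$ contains arbitrarily long words of $\cL(Y)$ with $f$ in the centre. So $\bx$ receives a non-empty decoration.

It remains to prove~\eqref{e:mult}. Assume that $z_j$ shares with $\pi_j$ its prefix and its suffix of length $4(R+D)$. The $j$-th \emph{joint} of $z$ consists of $w_j$ and, if $j<n$, the first $m$ positions of $z_{j+1}$. It has at most $D$ positions. A position outside the joints is good in $z$ if and only if it is good in its own $z_j$. So the runs of $z$ are short runs inside joints, together with the runs of the $z_j$, possibly prolonged into joints or fused across them.

Fix $j$, and put $\bt=\ttt_\infty\pi_j$ if $j>0$ and $\bs=\ii_\infty\pi_{j+1}$ if $j<n$. By~\ref{m1}, the last position of $z_j$ is good exactly when $\bt\in\cT$. In that case it ends a long run of $z_j$ of right type $(\bt,0)$. Similarly, position $m+1$ of $z_{j+1}$ is good exactly when $\bs\in\cI$, and it then starts a long run of $z_{j+1}$ of left type $(\bs,0)$. By~\ref{m2}, two runs are fused across the $j$-th joint exactly when $0<j<n$ and $(\bt,w_j,\bs)$ is a junction.

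If there is no fusion, each of these two runs, when present, is prolonged in $z$ by some number $d\le D$ of positions, and the second component of its type changes from $0$ to $d$. Its old zone is decorated as before, and the whole joint is undecorated. This agrees with the right side of~\eqref{e:mult}.

If there is fusion, the factor $(\ttt_R\bt)w_j(\ii_R\bs)$ of $z$ lies in a long run, away from its zones, and is decorated by $g$ exactly as in $\bt w_j\bs$. By Lemma~\ref{l:junctions}$(b)$, its value is $Tw_jI$. This is also its value on the right side of~\eqref{e:mult}.

Finally, consider a position of a run of some $z_j$ that lies in none of the zones just discussed. Since $R\ge r+m$, its window of radius $r$ does not reach beyond an extremity at which the run is prolonged or fused. At any other extremity the type and the zone, if any, are unchanged. So the position has the same decoration in $z$ as in $z_j$. This proves~\eqref{e:mult}.
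\end{proof}

\begin{corollary}\label{c:periodic}
If a finite system of $\tau$-equations has a $\V*\D$-solution with respect to $(\varphi,\delta)$, then it has one whose infinite values all have ultimately periodic ends.
\end{corollary}
\begin{proof}
Choose such a solution $\eta$ with the least number of ends that are not ultimately periodic, counted variable by variable. Suppose that $\bx$ is such an end. Take $L$ and $P_0$ from Lemma~\ref{l:sides}, and apply Proposition~\ref{p:step} with $P=P_0\cup\eta X_\infty$. By Lemmas~\ref{l:sides} and~\ref{l:preserve}, $\eta^\theta$ is a $\V*\D$-solution, and $\delta\eta^\theta=\varphi$. By Lemma~\ref{l:ends}, it has fewer ends that are not ultimately periodic, a contradiction.
\end{proof}

\section{Transforming \V-solutions into $\V*\D$-solutions}

Once the ends are ultimately periodic, a multiplicative insertion can also be made dense. By Lemma~\ref{l:dense}, it will then turn \V-solutions of a derived system into $\V*\D$-solutions of the original one. The separate treatment of periodic stretches follows the idea of~\cite{CT,CNT2}.

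\begin{proposition}\label{p:dense}
Let $\delta:\F A\to S$ be as above and $L\ge0$. Let $P$ be a finite set of infinite pseudowords with ultimately periodic ends, and let $P_0\subseteq P$ consist of infinite powers of words. There are integers $\Delta$, $k_0$ and a $\Delta$-dense insertion $\theta$ such that:
\begin{enumerate}
\item each non-empty decoration is the $\omega$-power of a word, and $\delta\theta=\delta$;
\item $\theta$ fixes each element of $P_0$;
\item $\theta$ is $L$-multiplicative on the set of all pseudowords that have the same prefix and the same suffix of length $k_0$ as some member of $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write each $\pi\in P$ as $y\pi^\circ y'$, where $y$ and $y'$ are words and $\pi^\circ$ has periodic ends. Take $\pi^\circ=\pi$ for $\pi\in P_0$. Let $C$ bound the lengths of the words $y$ and $y'$, and put $L'=L+2C$. Let $d$ be a common period of the ends of the $\pi^\circ$, and let $U$ be the set of their factors of length $d$. Replacing $d$ by a multiple, we may assume that $\delta u$ is idempotent for all $u\in U$. The set $U$ is closed under conjugation. Let $M$ be a multiple of $d$ with $M\ge2d+L'$ and $M>|S|$, and put $k_0=M+2C$.

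A position $i$ of a word is \emph{periodic} if a factor $u^{M/d}$, with $u\in U$, ends at $i$. We then attach $u^\omega$ to it. A position is \emph{remote} if no periodic position is at distance at most $M+L'$ from it. Let $i>|S|$ be remote, and suppose that $a_{i-|S|}\cdots a_i$ has a suffix $bc$ with $b,c\in A^+$ and $\delta(bc)=\delta b$. We then attach $c^\omega$ to $i$, the choice of $b$ and $c$ depending only on $a_{i-|S|}\cdots a_i$. This is a rule of radius $2M+L'$. Its decorations are absorbed by $\delta$, so $(a)$ holds.

Let $\Delta=2(M+L')+|S|+1$. If an interval of $\Delta$ positions contains no periodic position, then its $|S|+1$ middle positions are remote. Two non-empty prefixes of the word they spell have the same image under $\delta$, so one of these positions is decorated. Thus $\theta$ is $\Delta$-dense.

If $i$ and $i+1$ are periodic, with decorations $u^\omega$ and $u'^{\,\omega}$, then $ua_{i+1}=a_{i+1}u'$, and hence $u^\omega a_{i+1}=a_{i+1}u'^{\,\omega}$. So the decorations in an interval of periodic positions can all be moved to its last position, where they merge into one idempotent. Consequently:
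\begin{quote}
$(*)$ erasing some, but not all, of the decorations in an interval of periodic positions does not change the value of a word.
\end{quote}

Let $u^\alpha\in P_0$ and let $n$ be large. All positions $i\ge M$ of $u^n$ are periodic, and no position is remote. The words $\ttt_d(u^n)$ and $u$ are powers of the same word, so the last decoration is $u^\omega$. By~$(*)$, $\theta(u^n)=u^nu^\omega$. Passing to the limit gives~$(b)$.

By trimming and continuity, $(c)$ reduces to~\eqref{e:mult} for $z=w_0z_1w_1\cdots z_nw_n$, where $|w_j|\le L'$ and positions $M$ and $|z_j|$ of each word $z_j$ are periodic. Each position $i\ge M$ of $z_j$ is periodic in $z$ if and only if it is so in $z_j$. Its nearest periodic position lies between positions $M$ and $|z_j|$ of $z_j$. It therefore has the same decoration in $z$ as in $z_j$. The other positions of $z_j$ are undecorated in $z_j$. Neither they nor the positions of the $w_j$ are remote in $z$.

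So the two sides of~\eqref{e:mult} differ only by the decorations at those periodic positions $i$ of $z$ whose factor $u^{M/d}$ lies in no $z_j$. Since $M\ge2d+L'$, such a factor contains the last $d$ letters or the first $d$ letters of some $z_j$. Its union with the suffix, respectively the prefix, of length $M$ of $z_j$ then has period $d$. Hence $i$ is joined to position $|z_j|$, respectively $M$, of $z_j$ by an interval of periodic positions. By~$(*)$, the extra decorations can be erased.
\end{proof}

\section{Complete reducibility of $\V*\D$}

We can now assemble the proof. Recall that $\V\nsubseteq\LI$ and that $\sigma$ and $\tau$ satisfy~\ref{s1} and~\ref{s2}.

\begin{theorem}\label{t:main}
Let $\Sigma$ be a finite system of $\tau$-equations. If \V\ is $\sigma$-reducible relative to the derived systems of $\Sigma$, then $\V*\D$ is $\sigma$-reducible relative to $\Sigma$.
\end{theorem}
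\begin{proof}
Let $\eta$ be a $\V*\D$-solution of $\Sigma$ with respect to $(\varphi,\delta)$. By Corollary~\ref{c:periodic}, we may assume that its infinite values have ultimately periodic ends. Take $L$ and $P_0$ from Lemma~\ref{l:sides}, and take $\theta$ and $k_0$ from Proposition~\ref{p:dense} applied to $P=P_0\cup\eta X_\infty$. Fix an even $k\ge k_0$ large enough for Lemma~\ref{l:dense}.

Let $\last:\F{A^{k+1}}\to\F A$ be the continuous homomorphism sending each word of $A^{k+1}$ to its last letter. For $x\in X_\infty$, let $K_x$ be the set of all $\Phi_kz$, where $z\in A^+$ satisfies
\begin{equation}\label{e:constraint}
|z|>k,\qquad\ii_kz=\ii_k\eta x,\qquad\ttt_kz=\ttt_k\eta x,\qquad\delta z=\varphi x .
\end{equation}
Such a $z$ is recovered from $\xi=\Phi_kz$ as $z=(\ii_k\eta x)\last\xi$. Membership of $\xi$ in $K_x$ is determined by its first and last letters, its factors of length $2$, and $\delta(\last\xi)$. So $K_x$ is rational, and its closure $\overline{K_x}$ is a clopen set containing $\Phi_k\eta x$. By continuity, for every $\xi\in\overline{K_x}$ the pseudoword $z=(\ii_k\eta x)\last\xi$ satisfies~\eqref{e:constraint} and $\Phi_kz=\xi$.

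The mapping $x\mapsto\Phi_k\eta x$ is a \V-solution of $\Sigma_\eta^{(k)}$. By hypothesis, there is a \V-solution $x\mapsto\xi_x$ in $\sigma$-words with $\xi_x\in\overline{K_x}$. Define a $k$-variant $\zeta$ of $\eta$ by $\zeta x=(\ii_k\eta x)\last\xi_x$ for $x\in X_\infty$. We claim that $\zeta^\theta$ is the required solution.

First, $\delta\zeta^\theta=\delta\zeta=\varphi$. Next, for $x\in X_\infty$, formula~\eqref{e:theta} reads
\[
\zeta^\theta x=\lambda(\ii_k\eta x)\cdot\psi(\xi_x)\cdot\varrho(\ttt_k\eta x).
\]
The outer factors and the images of letters under $\psi$ are $\sigma$-words, by Proposition~\ref{p:dense}$(a)$ and~\ref{s1}. Hence $\zeta^\theta x$ is a $\sigma$-word.

Finally, let $u=v$ be an equation of $\Sigma$. If its sides are not infinite, their values have not changed. Otherwise $\overline\zeta u$ and $\overline\zeta v$ have length greater than $k$. By Lemma~\ref{l:derived}, they have the same prefix and the same suffix of length $k$, and $\V\models\Phi_k\overline\zeta u=\Phi_k\overline\zeta v$. Lemma~\ref{l:dense} gives $\V*\D\models\theta(\overline\zeta u)=\theta(\overline\zeta v)$. By Lemma~\ref{l:sides} and parts $(b)$ and $(c)$ of Proposition~\ref{p:dense}, these two pseudowords are the values of $u$ and $v$ under $\zeta^\theta$.
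\end{proof}

Derived systems are again systems of $\tau$-equations, so we obtain the announced result.

\begin{corollary}\label{c:complete}
If \V\ is $\sigma$-reducible relative to all finite systems of $\tau$-equations, then so is $\V*\D$. In particular, if \V\ is completely $\kappa$-reducible, then $\V*\D$ is completely $\kappa$-reducible.
\end{corollary}

The theorems of~\cite{CNT1} and~\cite{CNT2} follow too, for every signature satisfying~\ref{s1}.

\begin{corollary}\label{c:known}
Let $\sigma$ be any implicit signature such that $a^\omega$ is a $\sigma$-word.
\begin{enumerate}
\item If \V\ is $\sigma$-reducible relative to a finite system $\Sigma$ of equations of the form $x=x'$, then so is $\V*\D$.
\item If \V\ is $\sigma$-reducible relative to all graph systems, then so is $\V*\D$.
\end{enumerate}
\end{corollary}
\begin{proof}
In~$(a)$, a derived system is a subsystem of $\Sigma$ that shares no variable with the remaining equations. Its solutions extend to $\Sigma$ by assigning one fixed letter to all other variables. So \V\ is $\sigma$-reducible relative to it.

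In~$(b)$, an equation $xy=z$ with infinite sides gives $xcy=z$, $xc=z$ or $cy=z$, for a constant word $c$. The first amounts to $xe=x'$ and $x'y=z$, with a new vertex $x'$ and a new edge $e$ constrained to be $c$. In the second and third, $c$ is replaced by a new edge or a new vertex constrained to be $c$. So each derived system amounts to a constrained graph system.
\end{proof}

The insertion of Proposition~\ref{p:dense} also settles the word problem.

\begin{theorem}\label{t:word}
From $\kappa$-terms $u$ and $v$ that are not finite words, one can compute an integer $k$ such that
\[
\V*\D\models u=v\quad\Longleftrightarrow\quad\ii_ku=\ii_kv,\ \ \ttt_ku=\ttt_kv\ \text{ and }\ \V\models\Phi_ku=\Phi_kv .
\]
If the $\kappa$-word problem is decidable for \V, then it is decidable for $\V*\D$.
\end{theorem}
\begin{proof}
Regard the letters as variables, each with itself as value, so that $X_\infty=\emptyset$. The proof of Lemma~\ref{l:sides} computes $L$ and $P_0$ for the equation $u=v$. Apply Proposition~\ref{p:dense} with $P=P_0$ and $S$ trivial. Its proof gives the radius $r_0$ and the constant $\Delta$ of $\theta$ explicitly. Put $k=2(r_0+\Delta)$. By Lemma~\ref{l:sides}, $\theta u=u$ and $\theta v=v$. So Lemma~\ref{l:dense} gives the implication from right to left, and Proposition~\ref{p:criterion} gives the other.

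The prefixes and suffixes are computable, and the proof of Lemma~\ref{l:derived} computes $\kappa$-terms for $\Phi_ku$ and $\Phi_kv$. A finite word is equal over $\V*\D$ only to itself. The last assertion follows.
\end{proof}

Recall that \V\ is \emph{monoidal} if $T\in\V$ implies $T^1\in\V$. The converse below uses the familiar device of padding with a new letter.

\begin{corollary}\label{c:tame}
Each of the following properties passes from \V\ to $\V*\D$: complete $\kappa$-reducibility, decidability of the $\kappa$-word problem, $\kappa$-tameness, and complete $\kappa$-tameness. If \V\ is monoidal, each of them also passes from $\V*\D$ to \V.
\end{corollary}
\begin{proof}
If \V\ is recursively enumerable, so is $\V*\D$. The first assertion thus follows from Corollaries~\ref{c:complete} and~\ref{c:known} and Theorem~\ref{t:word}.

Let \V\ be monoidal and let $c\notin A$. Let $\iota:(\F A)^1\to(\F{A\cup\{c\}})^1$ be the continuous homomorphism $a\mapsto c^\omega ac^\omega$, and let $\varepsilon$ be the continuous homomorphism that erases $c$. Both preserve $\kappa$-words, and $\varepsilon\iota$ is the identity. Since \V\ is monoidal, $\varepsilon$ preserves equality over \V\ whenever both images are non-empty. For $\pi\in\F A$, the pseudoword $\Phi_\ell\iota\pi$ is $\Phi_\ell(c^\omega)$ times the image of $\pi$ under the continuous homomorphism $a\mapsto\Phi_\ell(c^{\omega+\ell}ac^\omega)$. By Proposition~\ref{p:criterion} and the inclusion $\V\subseteq\V*\D$, it follows that
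\[
\V\models\pi=\rho\quad\Longleftrightarrow\quad\V*\D\models\iota\pi=\iota\rho .
\]
This reduces the $\kappa$-word problem for \V\ to that for $\V*\D$.

Let $\eta$ be a \V-solution of a system $\Sigma$ of $\kappa$-equations with respect to $(\varphi,\delta)$. Then $\iota\eta$ is a $\V*\D$-solution. Constrain each variable $x$ by the clopen set of all $\pi$ such that $\delta\varepsilon\pi=\varphi x$, and $\varepsilon\pi$ is empty exactly when $\eta x$ is. If $\V*\D$ is $\kappa$-reducible relative to $\Sigma$, there is a $\V*\D$-solution $\eta'$ in $\kappa$-words with these constraints. Then $\varepsilon\eta'$ is a \V-solution in $\kappa$-words with respect to $(\varphi,\delta)$.

Finally, every monoid in $\V*\D$ belongs to \V. So $T\in\V$ if and only if $T^1\in\V*\D$, and recursive enumerability also passes from $\V*\D$ to \V.
\end{proof}

Some restriction on the signature of the equations, such as~\ref{s2}, is needed. Note that a locally finite pseudovariety is completely $\sigma$-reducible for every $\sigma$, since words close enough to a solution form a solution.

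\begin{proposition}
There is an implicit signature $\sigma\supseteq\kappa$ such that ${\bf Sl}$ is completely $\sigma$-reducible and ${\bf Sl}*\D$ is not.
\end{proposition}
\begin{proof}
Let $\bs=a^{1!}ba^{2!}ba^{3!}b\cdots$, let $o(a,b)$ be an accumulation point of its prefixes, and put $\sigma=\kappa\cup\{o\}$. The equation $abx=o(a,b)$, with constants $a$ and $b$, has a solution in $\F{\{a,b\}}$. Every ${\bf Sl}*\D$-solution has initial end $\bs'=a^{2!}ba^{3!}b\cdots$.

By induction on terms, the initial end of an infinite $\sigma$-word is ultimately periodic or has the form $w\,h(\bs)$, with $w$ a word and $h$ a non-erasing substitution. The word $\bs'$ is not ultimately periodic. Suppose that $\bs'=w\,h(\bs)$. The gaps between consecutive letters $b$ of $\bs'$ are all different. So $ha=a^d$ for some $d$, and $hb$ contains exactly one $b$. Comparing gaps, we find constants $j\ge1$ and $d'$ with $(i+j)!=d\cdot i!+d'$ for all $i\ge2$, which is impossible. Hence there is no solution in $\sigma$-words.
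\end{proof}

We end with some instances of Corollary~\ref{c:tame}. The pseudovarieties ${\bf Ab}$ and ${\bf R}$ are completely $\kappa$-tame~\cite{AD,ACZ}, and hence so are ${\bf Ab}*\D$ and ${\bf R}*\D$. From~\cite{AB} we get that ${\bf DRAb}*\D$ is completely $\kappa$-reducible. So is $\V*\D$ for every locally finite $\V\nsubseteq\LI$; the case $\V={\bf Sl}$ is the theorem of~\cite{CN}. In the other direction, ${\bf G}*\D$ is not completely $\kappa$-reducible, because ${\bf G}$ is not~\cite{CK}.

\end{document}
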